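# Feedback Increases the Capacity of the Gaussian Energy Harvesting Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** An energy harvesting transmitter knows its own battery level, and the Gaussian channel has no memory, so output feedback seems to have nothing to offer. We show that feedback nevertheless increases capacity. For every bounded i.i.d. energy arrival process, at every signal-to-noise ratio, the feedback capacity is strictly larger than the capacity without feedback for all sufficiently large finite batteries. This holds whether or not the receiver observes the arrivals. We develop a *burst-and-repay algorithm*, which moves energy to the slots where noise has led the receiver to believe that the battery is empty. For constant arrivals of power $P$ and battery size $B\to\infty$, we also quantify the gain. At low $P$, the loss from the infinite-battery capacity is of order $P^8/B^2$ with feedback, and at least of order $P^6/B^2$ without it.

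## I. Introduction

An energy harvesting transmitter can spend only the energy that it has collected and has had room to store. With an unlimited battery, this restriction costs nothing, and the Gaussian channel retains its usual capacity [1]. With a finite battery, the capacity is unknown. It has been characterized by multi-letter expressions and approximated within a constant gap in [2]. Constant arrivals are studied in [3], and discrete channels in [4], [5].

Shannon proved that feedback does not increase the capacity of a memoryless channel, and remarked that this extends to channels whose state can be computed by the transmitter [6]. Shaviv, Özgür and Permuter asked whether feedback can increase the capacity of the energy harvesting channel [7]. They showed that it can for a binary erasure channel with a unit battery, when the recharges are periodic, or random and known to the receiver [7], [8]. These are the works closest to ours. Related gains are known for binary channels with a run-length constraint [9], [10]. For Gaussian channels, the classical gain from feedback relies on colored noise [11]. To our knowledge, the question has remained open for the standard energy harvesting model, which has white Gaussian noise and i.i.d. arrivals known causally at the transmitter.

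The earlier examples rely on computing or tightly bounding the two capacities. In the Gaussian model neither capacity is known, and the available bounds do not separate them. In this paper, we instead take an unknown, nearly optimal policy without feedback and improve it.

First, we prove a strict gain for every bounded arrival distribution and every sufficiently large battery. Noise occasionally imitates a run of very strong inputs. The receiver then infers that the battery is drained, and a real burst becomes highly informative. With feedback, the transmitter recognizes this event, sends the burst, and recovers the energy slowly at a lower cost in rate. Signaling the receiver's mistakes through feedback is an old idea [12], as is testing optimality by sparse local modifications [13].

Next, we consider constant arrivals and show that the gain can be most of the loss caused by the finite battery. Here the transmitter cancels the energy fluctuations that the receiver has not observed. We use the quantile transform of posterior matching [14], which generalizes the Schalkwijk–Kailath scheme [15], and apply it to the energy of a block.

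## II. Gaussian Energy Harvesting Channel with Output Feedback

In slot $t$, the transmitter harvests energy $E_t$ and sends $X_t$. The receiver gets $Y_t=X_t+N_t$, where the $N_t$ are i.i.d. $\mathcal N(0,1)$. The arrivals are i.i.d. in $[0,\bar E]$, have mean $P>0$, and are independent of the noise. The energy left at the end of slot $t$ must satisfy
$$R_t=\min\{R_{t-1}+E_t,B\}-X_t^2\ \ge 0,\qquad R_0=B. \tag{1}$$
Thus, the energy spent in any interval is at most $B$ plus the arrivals in that interval.

The transmitter observes the arrivals causally. The receiver's side information $S$ is either nothing or $E^n$, and all of our statements hold in both cases. We write $C$ and $C_{\rm fb}$ for the capacities without and with noiseless output feedback. Logarithms are natural, $h_0=\frac12\log 2\pi e$, and $C_\infty=\frac12\log(1+P)$.

A *policy* of length $n$ is a rule $X_t=f_t(U,E^t,Y^{t-1})$, where $U$ is independent of the arrivals and the noise. It is *open-loop* if it ignores $Y^{t-1}$, and *feasible* if it satisfies (1). Its *value* is $I(U;Y^n|S)$. Let $C_n$ and $C_n^{\rm fb}$ be the suprema of the value over feasible open-loop policies and over all feasible policies.

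Constants in $O(\cdot)$ depend only on the arrival distribution, while $c_B$ denotes constants that may also depend on $B$. We take $B\ge1$ and put $g=\lceil B\log^2n\rceil$. For all $n$ above a threshold independent of $B$,
$$\Pr(E_1+\dots+E_g<B)\le e^B(\mathbb Ee^{-E_1})^g\le n^{-10}. \tag{2}$$

We need two routine facts, which we prove in Appendix A. The first allows us to make a policy feasible by silencing it before its first violation of (1).

**Lemma 1.** *If the outputs $Y,Y'$ of two policies with the same $U$ agree outside an event $\mathcal B$, their values differ by at most $4+\mathbb E[1_{\mathcal B}(\|Y\|^2+\|Y'\|^2+2n)]$.*

The second relates values to capacities. Multi-letter formulas without feedback appear in [2].

**Lemma 2.** *For all large $n\ge B$, we have $nC\le C_n\le(n+g)C+5$. The same holds for $C_{\rm fb}$ and $C_n^{\rm fb}$.*

## III. Capacity Gain from Feedback for Large Batteries

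In this section, we prove our main result.

**Theorem 1.** *For every bounded i.i.d. arrival process with positive mean, there is a $B_0$ such that $C_{\rm fb}>C$ for every finite $B\ge B_0$.*

Some restriction on $B$ is necessary. If $B=\infty$, both capacities equal $C_\infty$. If $E_t\ge B$ always, the channel is memoryless with an amplitude constraint, and feedback does not help.

### A. Properties of Nearly Optimal Policies

We first show that $C$ is close to $C_\infty$. A *block scheme* with power $p$ is a policy of even length $L$, not necessarily feasible, with i.i.d. $\mathcal N(0,1+p)$ outputs, such that each half of its input is distributed as i.i.d. $\mathcal N(0,p)$. A family of block schemes has *variance* $w>0$ if
$$\operatorname{Var}\sum_{t\le L}(E_t-X_t^2)\le(w+o(1))L\qquad\text{as }L\to\infty,\ p\to P.$$
As in [16], we keep the battery away from its limits by adjusting the power. The following lemma is proved in Appendix B.

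**Lemma 3.** *There is an absolute constant $K_1$ with the following property. Given a family of variance $w$, for large $B$ one can concatenate $J$ blocks of total length $n\asymp B^4$, choosing each power $p_j$ from the earlier inputs and arrivals, so that (1) fails with probability $O(B^{-6})$ and*
$$\frac1J\sum_j\mathbb E(p_j-P)^2\le\frac{K_1w^2}{B^2},\qquad \frac{h(Y^n)}n-h_0\ge C_\infty-\frac{K_1w^2}{(1+P)^2B^2}.$$

Apply this to $X_t=\sqrt{p_j}\,G_t$, where $U=G^n$ is standard Gaussian. Bounding $h(Y_t-\sqrt PG_t)$ by its variance gives
$$h(Y^n|U)\le nh_0+\frac n{2PJ}\sum_j\mathbb E(p_j-P)^2.$$
Since $I(U;Y^n|S)\ge I(U;Y^n)$, Lemmas 1 and 2 yield
$$C\ge C_\infty-O(B^{-2}). \tag{3}$$

Next, we observe that the signs of the inputs need not depend on the arrivals.

**Lemma 4.** *The value of an open-loop policy does not decrease if $X_t$ is replaced by $\sigma_tA_t$, where $A_t=|X_t|$ and the $\sigma_t$ are independent uniform signs added to $U$.*

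**Proof:** The new input has the same law given $S$ as $(\sigma_tX_t)_t$. Conditioning on the signs shows that $h(Y^n|S)$ does not decrease.

It remains to show that $h(A+N|U,S)\le h(X+N|U,S)$. This is a special case of the entropic contraction inequality in [17], and has a short direct proof. Replace one coordinate of $X$ by its absolute value, and let $y^*$ be the reflection of $y$ in that coordinate. For the conditional output density $f$, the sum $f(y)+f(y^*)$ is unchanged. By the triangle inequality, $|f(y)-f(y^*)|$ does not decrease. The new pair of values therefore majorizes the old pair, and the entropy does not increase. Repeat for each coordinate. $\blacksquare$

We now show that a good policy has nearly Gaussian outputs and wastes little energy. Choose a window of $L$ consecutive slots uniformly at random and relabel them $1,\dots,L$. Let $\Omega_t$ be the energy lost to overflow in its first $t$ slots. Under the *reference law*, the arrivals have their usual law and the outputs are independent of them and i.i.d. $\mathcal N(0,1+P)$. Put $\lambda=1/(2+2P)$.

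**Lemma 5.** *Suppose that a feasible policy has value at least $n(C_\infty-\epsilon)-1$. For fixed $B$ and $L$, both $\lambda\mathbb E\Omega_L$ and the divergence of $(E^L,Y^L)$ from the reference law are at most $L\epsilon+o(1)$ as $n\to\infty$.*

**Proof:** Let $D$ and $\Omega$ be the divergence and overflow over all $n$ slots. The value is at most
$$I(U;Y^n|E^n)=h(Y^n|E^n)-nh_0=nC_\infty-D-\lambda(nP-\mathbb E\|X\|^2).$$
Since $\mathbb E\|X\|^2\le nP+B-\mathbb E\Omega$, we get $D+\lambda\mathbb E\Omega\le n\epsilon+1+\lambda B$. Divergence from a product law is superadditive over disjoint windows, and is convex. Averaging over the $L$ residue classes of starting slots gives the claim. $\blacksquare$

Within a window, define
$$Z_t=\sum_{s\le t}(Y_s^2-1-E_s),\qquad \xi_t=\sum_{s\le t}(Y_s^2-1-X_s^2),$$
and put $v=2(1+P)^2$ and $v_0=2+4P<v$. Under the reference law, $Z$ is a centered random walk with step variance $v+\operatorname{Var}E_1$. Under any feasible policy, $\xi$ is a martingale, and
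$$Z_t=\xi_t+R_0-R_t-\Omega_t,\qquad \mathbb E\xi_t^2\le tv_0+4B. \tag{4}$$

For the rest of this section, we fix a feasible open-loop policy $X_t=\sigma_tA_t$ as in Lemma 4, with value at least $nC-1$. We call it the *plan*, and $R_t$ denotes its battery level. We fix $B$ large and then let $n\to\infty$. Put
$$u=B^{0.9},\qquad k=\lceil B^{0.2}\rceil,\qquad T=\lceil B^{1.1}\rceil,\qquad \alpha=\log B,$$
and $\mathcal T=\{k+1,\dots,k+T\}$. For a window of length $k+T$, let $\mathcal G$ be the event that
$$R_0\ge3u,\qquad \max_{t\le k}A_t\le\alpha,\qquad \min_{t\le k+T}R_t\ge u,\qquad \Big|\sum_{t\in\mathcal T}A_t^2-PT\Big|\le u.$$
Our last observation is that the plan often holds a reserve which it does not touch.

**Lemma 6.** *There is a $p_0>0$, depending only on $P$, such that for large $B$ and then large $n$, a random window satisfies $\Pr(\mathcal G)\ge p_0$ and $\Pr(R_0\ge3u,\mathcal G^c)=O(B^{-0.45})$.*

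**Proof:** By (3), Lemma 5 and Pinsker's inequality, a window of length $k+T$ is within total variation $O(B^{-0.45})$ of the reference law. Also, $\mathbb E\Omega_{k+T}=O(B^{-0.9})$.

By the maximal inequality for martingales, $\max_t|Z_t|$, $\max_t|\xi_t|$, $|\sum_{\mathcal T}(Y_t^2-1-P)|$ and $\Omega_{k+T}$ are all at most $u/4$, except with probability $O(T/u^2+B^{-0.45})=O(B^{-0.45})$. By Gaussian tail bounds, $|Y_t|$ and $|N_t|$ are at most $\alpha/2$ for all $t\le k$, except with probability $O(B^{-0.45})$. In view of (4), these events together with $R_0\ge3u$ imply $\mathcal G$. This proves the second claim.

For the first claim, take $L=\lceil B^{1.9}\rceil$. The total variation distance and the expected overflow still tend to zero as $B\to\infty$. Let $W\sim\mathcal N(0,v)$. Since $v>v_0$, we can fix $M,\eta>0$ such that
$$\beta:=\mathbb E\min(W^2,M)-(\sqrt{v_0}+2\eta)^2>0.$$
On the event $\mathcal H=\{R_0<3u,\ R_L<3u,\ \Omega_L\le u\}$, we have $|Z_L|\le|\xi_L|+4u$. Since $u=o(\sqrt L)$, (4) gives
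$$\mathbb E\min(Z_L^2/L,M)\le(\sqrt{v_0}+2\eta)^2+M\Pr(\mathcal H^c).$$
By the central limit theorem, the left side is at least $\mathbb E\min(W^2,M)-o(1)$. The laws of $R_0$ and $R_L$ are within total variation $O(L/n)$. Hence $\Pr(R_0\ge3u)\ge\beta/(2M)-o(1)$, and we may take $p_0=\beta/(3M)$. $\blacksquare$

### B. Burst-and-Repay Algorithm

We use disjoint *frames* of length $H=k+T+g$, and follow the plan outside them. Within a frame, number the slots from 1. Put
$$\delta=n^{-2/3},\qquad \theta^2=1-\frac u{PT-u},\qquad m(A)=\Pr\big(A+N_1\in[-\sqrt u-1,-\sqrt u]\big).$$
The function $m$ is decreasing for $A\ge0$. Let $\mathcal C_i$ be the event that $R_0\ge3u$ and $A_t\le\alpha$ for all $t\le i$. In each frame, with fresh randomness, the transmitter proceeds as follows.

1. *Listen.* Draw $i$ uniformly from $\{1,\dots,k\}$, and toss a coin with heads probability $\delta\,m(\alpha)^{1-i}$, which is at most one for large $n$. Follow the plan in slots $t<i$. Set $V=1$ if the coin shows heads and $\sigma_tY_t\in[-\sqrt u-1,-\sqrt u]$ for all $t<i$. Otherwise, set $V=0$.

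2. *Burst.* If $V=1$ and $\mathcal C_i$ holds, then with probability $\prod_{t<i}m(\alpha)/m(A_t)$ send $\sigma_i\sqrt u$ in slot $i$. If there is no burst, follow the plan for the rest of the frame.

3. *Repay.* After a burst, send $X_t$ for $i<t\le k$ and $\theta X_t$ for $t\in\mathcal T$. If the plan has $R_t<u$ in one of these slots, stay silent from that slot through slot $k+T$.

4. *Recover.* After a burst, return to the plan in slot $k+T+1$ if $\mathcal G$ holds. Otherwise, first stay silent for $\min(\tau,g)$ slots, where $\tau$ is the number of slots after $k+T$ needed to harvest $B$.

Let $U'$ consist of $U$ and the added randomness. Let $X',Y'$ be the new inputs and outputs, coupled to $X,Y$ through the same arrivals and noise. The probabilities in Steps 1 and 2 are chosen so that
$$\Pr(\text{burst in slot }i\mid U,E^n)=\frac\delta k\,1_{\mathcal C_i}. \tag{5}$$

We check feasibility. Suppose that the actual battery level at the start of a frame is at least $R_0$. On $\mathcal C_i$ we have $R_i\ge3u-k\alpha^2\ge u$, so the burst is feasible. Afterwards, by induction in (1), the actual level is at least $R_t-d_t$, where $d_t$ is the positive part of $u$ minus the energy saved since the burst. Thus, Step 3 is feasible.

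On $\mathcal G$, the saving is at least $(1-\theta^2)(PT-u)=u$. Off $\mathcal G$, Step 4 fills the battery if $\tau\le g$. In either case, the frame ends with at least the plan's level. By (2), the algorithm violates (1) with probability at most $n^{-9}$.

We also note that the plan spends at most $2B+\bar E(k+T+1)=O(T)$ in the modified slots of a frame.

### C. Rate of the Algorithm

Let there be $J$ frames. For frame $j$, put $\pi_j=\Pr(\mathcal G)$ and $\pi_j'=\Pr(R_0\ge3u,\mathcal G^c)$. Put $c_0=(P-\log(1+P))/2>0$. We first show that the algorithm increases the output entropy.

**Lemma 7.** *As $n\to\infty$,*
$$h(Y'|S)-h(Y|S)\ge\delta\sum_j\Big[\frac{c_0u}{2P}\pi_j-O(T)\pi'_j-O(B^{0.85})\Big]-o(J\delta).$$

**Proof:** Let $q$ be the density of $Y$ given $S$. Up to a constant,
$$-\log q(y)=\tfrac12\|y\|^2-\ell(y),\qquad \ell(y)=\log\mathbb E\big[e^{\langle X,y\rangle-\|X\|^2/2}\,\big|\,S\big].$$
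The function $\ell$ is convex and is even in each coordinate. Its gradient is a posterior mean of $X$. Therefore, it is Lipschitz with constant $\rho=\sqrt{B+k\bar E}$ in the first $k$ coordinates of a frame, and with constant $\sqrt{BH}$ in all coordinates of a frame. The function $\Lambda(x)=\mathbb E_N\,\ell(x+N)$ has the same properties. In particular, $\Lambda$ is nondecreasing in each $|x_t|$.

*Reduction to one frame.* Given $(U,E^n)$, the frames are independent under both policies. Let $\mu_j$ and $\mu_j'$ be the old and new output laws in frame $j$. By (5),
$$\mu_j'=\mu_j+\frac\delta k\sum_{i\le k}1_{\mathcal C_i}(\nu_i'-\nu_i).$$
Here $\nu_i$ is $\mu_j$ conditioned on the output event of Step 1, and $\nu_i'$ is the same law with the inputs changed according to Steps 2–4.

The conditioning event has probability at least $m(\alpha)^k$ on $\mathcal C_i$, and the inputs change by a vector of squared norm $O(T)$. Thus, $\nu_i$ and $\nu_i'$ have densities with respect to $\mu_j$ whose second moments are at most $c_B$. It follows that $D(\mu_j'\|\mu_j)\le\chi^2(\mu_j'\|\mu_j)\le c_B\delta^2$. By convexity of divergence,
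$$h(Y'|S)-h(Y|S)\ge\mathbb E[-\log q(Y')]-\mathbb E[-\log q(Y)]-c_BJ\delta^2.$$

We evaluate the difference of expectations by changing one frame at a time. When frame $j$ is changed, some other frames already have their new laws. Restoring their old laws costs total variation at most $c_B\sqrt{J\delta^2}\le c_Bn^{-1/6}$. The integral of $\ell$ against $\nu_i'-\nu_i$ is bounded by $c_B\sqrt H\le c_B\log n$, and the quadratic term does not involve the other frames. Hence, with total error $o(J\delta)$, we may evaluate each change with all other frames following the plan.

*The gain in one frame.* Let $x^i$ be the vector $A^n$ with the first $i$ entries of the frame replaced by $\sqrt u$. Let $z^i$ be obtained from $x^i$ by the reductions in Steps 3 and 4. The conditioned outputs have absolute values in $[\sqrt u,\sqrt u+1]$, so replacing them by $\sqrt u+N_t$ changes the expectation of $\ell$ by at most $2\rho\sqrt k=O(B^{0.6})$. Up to this error, the contribution of the frame is $\delta$ times the expectation of
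$$\frac1k\sum_{i\le k}1_{\mathcal C_i}\Big\{\tfrac12\big(\|z^i\|^2-\|x^{i-1}\|^2\big)-\big[\Lambda(x^i)-\Lambda(x^{i-1})\big]+\big[\Lambda(x^i)-\Lambda(z^i)\big]\Big\}. \tag{6}$$

On $\mathcal G$, the first term in braces is at least $-O(u^2/T+\alpha^2)=-O(B^{0.7})$. Off $\mathcal G$, it is at least $-O(T)$.

The indices $i$ for which $\mathcal C_i$ holds form an initial segment. The second term therefore telescopes, and its total contribution is at least
$$-\rho\sqrt{ku}/k=-O(B^{0.85}). \tag{7}$$
This is where the finite battery is used: the receiver cannot believe in $k$ consecutive bursts.

The third term is always nonnegative. To bound it on $\mathcal G$, let $\psi(s)$ be the value of $\Lambda$ at $A^n$ with the entries in $\mathcal T$ multiplied by $s$. Convexity in $s$ and the Lipschitz bound give
$$\Lambda(x^i)-\Lambda(z^i)\ge(1-\theta)\big[\psi(1)-\psi(0)-2\rho\sqrt{ku}\big]. \tag{8}$$
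Let $\varphi$ and $\gamma$ be the i.i.d. $\mathcal N(0,1)$ and $\mathcal N(0,1+P)$ densities on $\mathcal T$. Let $\tilde q$ be the conditional density of $Y_{\mathcal T}$ given $S$ and the other outputs. Then $\psi(1)-\psi(0)$ is the conditional expectation, given $(U,E^n)$, of
$$\log\frac{\tilde q(Y_{\mathcal T})}{\gamma(Y_{\mathcal T})}+\log\frac{\gamma(Y_{\mathcal T})}{\varphi(Y_{\mathcal T})}-\log\frac{\tilde q(N_{\mathcal T})}{\varphi(N_{\mathcal T})}.$$
The negative part of the first logarithm has expectation at most one, since $\log x\le x$. The third logarithm has nonpositive conditional expectation, by Jensen's inequality. On $\mathcal G$, the second has conditional expectation
$$\frac{P}{2(1+P)}\Big(T+\sum_{\mathcal T}A_t^2\Big)-\frac T2\log(1+P)\ge c_0T-u.$$
Thus, $\mathbb E[1_{\mathcal G}(\psi(1)-\psi(0))]\ge(c_0T-u)\pi_j-1$.

Finally, $1-\theta=\frac u{2PT}(1+O(u/T))$ and $\rho\sqrt{ku}=O(B^{1.05})$. By (8), the third term of (6) contributes at least $c_0u\pi_j/(2P)-O(B^{0.85})$. Adding the three bounds proves the lemma. $\blacksquare$

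A receiver that does not see the arrivals cannot always tell from $U'$ whether a burst was sent. We next show that this uncertainty is of lower order. The reason is that Step 1 waits for outputs whose signs are opposite to those of the inputs.

**Lemma 8.** *We have*
$$h(Y'|U',S)-h(Y|U,S)\le\delta\sum_j\big[O(B^{0.65}\log B)+O(T\log B)\pi_j'\big].$$

**Proof:** Let $F_j$ record whether frame $j$ has no burst, a burst with $\mathcal G$, or a burst with $\mathcal G^c$. In the last case, it also records $\min(\tau,g)$. Write $F=(F_j)_j$ and $Q=(U',S)$. The added randomness is independent of $(U,S,Y)$, so $h(Y|Q)=h(Y|U,S)$. Since $I(F;Y'|Q)\le H(F|Q)$,
$$h(Y'|Q)-h(Y|Q)\le h(Y'|Q,F)-h(Y|Q,F)+H(F|Y,Q). \tag{9}$$

The indicator $V_j$ of Step 1 is a function of $(Y,U')$, and a burst requires $V_j=1$. Because $A_t\ge0$, we have $m(A_t)\le m(0)$. Hence $\Pr(V_j=1)\le\delta e^\Gamma$, where
$$\Gamma=k\log\frac{m(0)}{m(\alpha)}\le k\big(\alpha(\sqrt u+1)+\alpha^2/2\big)=O(B^{0.65}\log B).$$
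A burst has probability $f\le\delta$. Its indicator therefore has entropy given $V_j$ at most $f\log(e\cdot\delta e^\Gamma/f)\le\delta(\Gamma+1)$.

The time $\tau$ is independent of the burst and of $\mathcal G$, and has mean $O(B)$. The remaining part of $F_j$ thus costs $O(\delta\log B)$. Consequently, $H(F|Y,Q)\le J\delta\,O(B^{0.65}\log B)$.

Given $(Q,F)$, let $\mathcal M_1$ consist of the slots $\{i\}\cup\mathcal T$ of frames with a burst and $\mathcal G$. Let $\mathcal M_2$ consist of the slots $i,\dots,k+T+\min(\tau,g)$ of frames with a burst and $\mathcal G^c$. Outside these sets, $Y'=Y$, and we condition on these common outputs as well. Since $F$ depends on the noise only through slots preceding $i$ in each frame, the noise on $\mathcal M_1\cup\mathcal M_2$ remains standard Gaussian and independent of the inputs.

On $\mathcal M_1$, the new input is a known constant plus the old input multiplied coordinatewise by $0$ or $\theta$. This is a degraded channel, so its output entropy is no larger. On $\mathcal M_2$, each new output has entropy at most $h_0+\frac12\log(1+B)$, and each old output has conditional entropy at least $h_0$. Hence, the first difference on the right of (9) is at most $\frac12\log(1+B)\,\mathbb E|\mathcal M_2|$. By (5), $\mathbb E|\mathcal M_2|\le\delta\sum_j\pi_j'\,O(T)$. $\blacksquare$

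**Proof of Theorem 1:** By Lemmas 7 and 8, the algorithm increases the value by at least $\delta\sum_js_j-o(J\delta)$, where
$$s_j=\frac{c_0u}{2P}\pi_j-O(T\log B)\pi_j'-O(B^{0.85}).$$
By Lemma 6, the average of this expression over all possible frame positions is at least $c_0p_0B^{0.9}/(2P)-O(B^{0.85})$. This exceeds $2$ for all $B\ge B_0$.

Fix such a $B$. Some residue class of starting positions modulo $H$ also has average at least $2$. It gives $J\ge n/H-2$ disjoint frames, and the gain is at least $J\delta\ge n^{1/3}/(c_B\log^2n)$ for large $n$.

By Lemma 1, making the algorithm feasible costs $O(1)$. Lemma 2 then gives, for large $n$,
$$(n+g)C_{\rm fb}\ge nC+n^{1/4}>(n+g)C. \qquad\blacksquare$$

## IV. Specific Scenario: Constant Energy Arrivals

The gain certified above is very small, because it comes from rare noise events. In this section, we take $E_t=P$, which is the model of [3], and show that the true gain can be a large fraction of $C_\infty-C$. Put $a=P/(1+P)$ and $r=v_0/v=1-a^2$.

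**Theorem 2.** *There is an absolute constant $K$ such that, for every $P>0$, as $B\to\infty$,*
$$\liminf B^2(C_\infty-C)\ge\tfrac2{27}(1+P)^2a^6,$$
$$\tfrac1{128}(1+P)^2a^8\le\liminf B^2(C_\infty-C_{\rm fb})\le\limsup B^2(C_\infty-C_{\rm fb})\le K(1+P)^2a^8.$$

Thus, at low power and for large batteries, feedback multiplies the finite-battery loss by $O(P^2)$. Equivalently, a battery of size $O(PB)$ with feedback does as well as a battery of size $B$ without it.

### A. Lower Bounds on the Loss

Let $\epsilon$ be either loss, and suppose that $B^2\epsilon\to\kappa<\infty$ along a subsequence. Apply Lemma 5 with $L=\lceil tB^2\rceil$, for a constant $t>0$ chosen below. The divergence is at most $t\kappa+o(1)$, and $\Omega_L/\sqrt L\to0$ in probability.

By (4), the second moment of $(\xi_L+R_0-R_L)/\sqrt{Lv}$ is at most $f+o(1)$, where
$$f=r+\frac1{tv}\quad\text{without feedback},\qquad f=\Big(\sqrt r+\frac1{\sqrt{tv}}\Big)^2\quad\text{with feedback}.$$
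The first bound holds because $\mathbb E[\xi_L|U]=0$ and an open-loop battery level is a function of $U$. The second is the triangle inequality.

Use the variational formula for divergence with the test function $-\frac s2\min(Z_L^2/(Lv),M)$, where $s>0$. Letting $B\to\infty$ and then $M\to\infty$ gives $t\kappa\ge\frac12\log(1+s)-\frac12sf$. For $f<1$, we choose $s=1/f-1$ and obtain
$$t\kappa\ge\tfrac12(f-1-\log f)\ge\max\big\{\tfrac14(1-f)^2,\ (1-\sqrt f)^2\big\}.$$

Without feedback, choosing $1/(tv)=a^2/3$ gives $\kappa\ge va^6/27$. With feedback, choosing $1/\sqrt{tv}=(1-\sqrt r)/2$ gives $\kappa\ge v(1-\sqrt r)^4/16\ge va^8/256$. These are the two lower bounds.

### B. Cancelling Energy Fluctuations with Feedback

We construct a block scheme of length $L=2l$ and power $p$. In the first half, send $\mathbf X_1\sim\mathcal N(0,pI_l)$, and let $Q_1=\|\mathbf X_1\|^2$. From the feedback $\mathbf Y_1$, compute
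$$\Upsilon=F_{Q_1|\mathbf Y_1}(Q_1|\mathbf Y_1),$$
where $F_{Q_1|\mathbf Y_1}$ is the conditional distribution function. Then $\Upsilon$ is uniform and independent of $\mathbf Y_1$.

Let $Q_2$ be the $(1-\Upsilon)$-quantile of $p\chi_l^2$. In the second half, send a vector $\mathbf X_2$ of energy $Q_2$ in a fresh uniform direction. Then $\mathbf X_2\sim\mathcal N(0,pI_l)$ is independent of $\mathbf Y_1$, so all $L$ outputs are i.i.d. $\mathcal N(0,1+p)$.

To find the variance, let $l\to\infty$ and $p\to P$. Given $\mathbf Y_1$, the input is $\mathcal N(a_p\mathbf Y_1,a_pI_l)$, where $a_p=p/(1+p)$. Hence,
$$\mathbb E[Q_1|\mathbf Y_1]=a_p^2\|\mathbf Y_1\|^2+a_pl,\qquad \operatorname{Var}(Q_1|\mathbf Y_1)=4a_p^3\|\mathbf Y_1\|^2+2a_p^2l.$$
The conditional mean has variance $(a^4v+o(1))l$. The conditional variance divided by $l$ tends to $2P^2r$ in probability.

Let $W$ be the standard normal $\Upsilon$-quantile, which is independent of $\mathbf Y_1$. The central limit theorem and convergence of quantiles give, in probability,
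$$\frac{Q_1-\mathbb E[Q_1|\mathbf Y_1]}{\sqrt l}-P\sqrt{2r}\,W\to0,\qquad \frac{Q_2-pl}{\sqrt l}+P\sqrt2\,W\to0.$$
The fourth moments are bounded, so these limits also hold in mean square. Using $2P^2=a^2v$ and $1-\sqrt r\le a^2$, we obtain
$$\frac{\operatorname{Var}(Q_1+Q_2)}l\to a^4v+2P^2(1-\sqrt r)^2\le2a^4v. \tag{10}$$

The family therefore has variance $w=a^4v$. With constant arrivals, the value of a policy is $h(Y^n)-nh_0$. Lemmas 1–3 now give the upper bound in Theorem 2 with $K=4K_1$. $\blacksquare$

### C. Numerical Example

For $P=0.1$, independent Gaussian inputs have energy variance $2P^2=0.02$ per slot. By (10), the feedback scheme has limiting variance about $8.3\times10^{-5}$ per slot. The two schemes have exactly the same output distribution, but feedback reduces the variance that the battery must absorb by a factor of about $240$.

## V. Concluding Remarks

We showed that feedback strictly increases the capacity of the Gaussian energy harvesting channel for every bounded i.i.d. arrival process and every sufficiently large finite battery, with or without arrival information at the receiver. The transmitter learns nothing new about its own battery from feedback. It learns what the receiver believes about the battery, and it can schedule energy accordingly. For constant arrivals, we determined the large-battery loss with feedback up to absolute constants, and showed that at low power it is a vanishing fraction of the loss without feedback. We have not optimized $B_0$ or $K$. Determining exactly which smaller batteries admit a gain remains open.

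## Appendix A: Proofs of Lemmas 1 and 2

**Lemma 1.** Given $U$ and the arrivals, the map from noise to outputs is a triangular shift. All conditional output densities are therefore at most $(2\pi)^{-n/2}\le1$.

Condition on either $S$ or $(U,S)$. Write the two densities as $f_0+f_1$ and $f_0+f_1'$, where $f_0$ is the common contribution of $\mathcal B^c$. Put $\eta(x)=-x\log x$, and let $\varphi$ be the standard Gaussian density. Subadditivity of $\eta$ and the inequality $\eta(f_1)\le-f_1\log\varphi+\varphi$ give
$$h(Y)\le\int\eta(f_0)+1+\mathbb E[1_{\mathcal B}(\|Y\|^2+n)].$$
Since $f_0+f_1'\le1$,
$$h(Y')\ge-\int f_0\log(f_0+f_1')\ge\int\eta(f_0)-1.$$
Apply these bounds, or their counterparts with $Y$ and $Y'$ exchanged, to the two entropies that make up the value. $\blacksquare$

**Lemma 2.** Split a policy of length $n+n'$ after slot $n$. Conditional on the receiver's observations up to slot $n$, the remainder is a policy with randomness $(U,E^n)$. It is feasible from a full battery, and is open-loop if the original policy is. The chain rule gives $C_{n+n'}\le C_n+C_{n'}$. By Fano's inequality, $C\le\lim_nC_n/n=\inf_nC_n/n$.

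For the other bound, repeatedly idle for $g$ slots and then run a fixed policy of length $n$. If the idle period harvests less than $B$, remain silent instead. This creates a memoryless channel with input $U$ and $n+g$ slots per use. By (2) and Lemma 1, its mutual information is at least the policy's value minus $5$. The ordinary coding theorem completes the proof. Both arguments apply with feedback. $\blacksquare$

## Appendix B: Proof of Lemma 3

Take $L=2\lceil B^{3/2}\rceil$ and $J=\lceil B^{5/2}\rceil$. Let $x_j$ be $4/B$ times the sum of $E_t-X_t^2$ over the blocks before block $j$, and put $y_j=1-x_j^2$.

Call a block *regular* if all centered partial sums of $E_t-X_t^2$ within it have absolute value at most $B^{4/5}$. By Bernstein's inequality applied to each half, a block is irregular with conditional probability $O(Le^{-cB^{1/10}})$, for some $c>0$.

Let $\nu$ be the first $j$ such that $y_j<B^{-1/8}$ or block $j-1$ is irregular. With $d=64$, set
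$$p_j=P+\frac{4(d+3)w}B\cdot\frac{x_j}{y_j}\quad(j<\nu),\qquad p_j=P\quad(j\ge\nu).$$
Then $p_j\to P$ uniformly as $B\to\infty$. For $j<\nu$, with $b=16Lw/B^2$,
$$x_{j+1}=x_j-b(d+3)x_j/y_j+\zeta_j,$$
where $\zeta_j$ has conditional mean zero and conditional variance at most $(1+o(1))b$.

Consider $\Phi(x)=(1-x^2)^{-d}$, for which
$$\Phi'=2dx\,y^{-d-1},\qquad \Phi''=2d\,(1+(2d+1)x^2)\,y^{-d-2},\qquad y=1-x^2.$$
In a regular block, $|x_{j+1}-x_j|=O(B^{-1/5})=o(y_j)$, so $\Phi''$ changes by a factor $1+o(1)$ along the step. The squared drift is $o(b)$. Discarding irregular blocks changes the first two moments by less than any power of $1/B$. Taylor's formula therefore gives, for $j<\nu$ and large $B$,
$$\mathbb E[\Phi(x_{j+1})1_{\rm regular}\mid\text{past}]-\Phi(x_j)\le bd\,y_j^{-d-2}\big(1-5x_j^2+o(1)\big)\le b\,(K_2-y_j^{-d-2}),$$
where $K_2$ is absolute. For the last step, treat $x_j^2\ge3/5$ and $x_j^2<3/5$ separately.

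Sum up to the stopping time, counting $\Phi$ as zero after an irregular block. Since $bJ\asymp B^2$, we obtain
$$\sum_{j\le J}\mathbb E[y_j^{-d-2};\,j<\nu]\le(K_2+o(1))J,$$
$$\Pr(\nu\le J+1)\le(1+K_2bJ)B^{-d/8}+O(JLe^{-cB^{1/10}})=O(B^{-6}).$$
The first inequality gives the bound on $\sum_j\mathbb E(p_j-P)^2$.

If $\nu>J+1$, a battery started at $B/2$ remains between $B/8$ and $7B/8$ and never overflows. The inputs are then feasible from a full battery as well.

Finally, optional stopping gives $L\sum_j\mathbb E(p_j-P)=-\frac B4\mathbb Ex_{\nu\wedge(J+1)}=O(B)$. Conditioning each block on the entire past,
$$h(Y^n)-nh_0\ge\frac L2\sum_j\mathbb E\log(1+p_j)\ge nC_\infty-O(B)-\frac L{2(1+P)^2}\sum_j\mathbb E(p_j-P)^2.$$
Since $n\asymp B^4$, the entropy bound follows. $\blacksquare$

## References

[1] O. Ozel and S. Ulukus, "Achieving AWGN capacity under stochastic energy harvesting," *IEEE Trans. Inf. Theory*, 2012.

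[2] D. Shaviv, P.-M. Nguyen and A. Özgür, "Capacity of the energy harvesting channel with a finite battery," arXiv:1506.02024.

[3] V. Jog and V. Anantharam, "A geometric analysis of the AWGN channel with a $(\sigma,\rho)$-power constraint," arXiv:1504.05182.

[4] W. Mao and B. Hassibi, "Capacity analysis of discrete energy harvesting channels," arXiv:1606.08973.

[5] E. Shemuel, O. Sabag and H. H. Permuter, "Capacity of the binary energy harvesting channel," arXiv:2502.07566.

[6] C. E. Shannon, "The zero error capacity of a noisy channel," *IRE Trans. Inf. Theory*, 1956.

[7] D. Shaviv, A. Özgür and H. H. Permuter, "Can feedback increase the capacity of the energy harvesting channel?" arXiv:1506.02026.

[8] D. Shaviv, A. Özgür and H. H. Permuter, "A communication channel with random battery recharges," *IEEE Trans. Inf. Theory*, vol. 64, no. 1, 2018.

[9] O. Sabag, H. H. Permuter and N. Kashyap, "Feedback capacity and coding for the BIBO channel with a no-repeated-ones input constraint," arXiv:1701.06174.

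[10] A. Thangaraj, "Dual capacity upper bounds for noisy runlength constrained channels," *IEEE Trans. Inf. Theory*, 2017.

[11] T. M. Cover and S. Pombra, "Gaussian feedback capacity," *IEEE Trans. Inf. Theory*, 1989.

[12] H. Yamamoto and K. Itoh, "Asymptotic performance of a modified Schalkwijk–Barron scheme for channels with noiseless feedback," *IEEE Trans. Inf. Theory*, 1979.

[13] O. E. Lanford and D. Ruelle, "Observables at infinity and states with short range correlations in statistical mechanics," *Commun. Math. Phys.*, 1969.

[14] O. Shayevitz and M. Feder, "Optimal feedback communication via posterior matching," *IEEE Trans. Inf. Theory*, 2011.

[15] J. P. M. Schalkwijk and T. Kailath, "A coding scheme for additive noise channels with feedback, I," *IEEE Trans. Inf. Theory*, 1966.

[16] R. Srivastava and C. E. Koksal, "Basic performance limits and tradeoffs in energy-harvesting sensor nodes with finite data and energy storage," *IEEE/ACM Trans. Networking*, 2013.

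[17] G. Aishwarya and D. Li, "The Kneser–Poulsen phenomena for entropy," *Int. Math. Res. Notices*, 2025.
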